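\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\R}{\mathbf R}
\newcommand{\M}{\widetilde M}
\newcommand{\D}{\partial\widetilde M}
\newcommand{\tm}{T^1M}
\newcommand{\ttm}{T^1\widetilde M}
\newcommand{\cH}{\mathcal H}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\mbr}{\overline m_{BR}}

\begin{document}

\title{Non-divergence and equidistribution of horospheres\\ for the Riemannian volume in variable negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the finite volume manifolds of pinched negative curvature on which the non-divergence theorem of Dani and the equidistribution theorem of Dani and Smillie hold for the Riemannian volume of horospheres. Both hold when the curvature is strictly $1/4$-pinched, and both can fail, in every dimension, when $-4\le K\le -1$.
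\end{abstract}

\section{Introduction}

Let $M$ be a complete noncompact Riemannian manifold of dimension $n\ge2$ and finite volume, whose sectional curvatures satisfy $-b^2\le K\le-1$. Its unit tangent bundle $\tm$ carries the foliation by strong unstable horospheres of the geodesic flow $(g^t)$. Each cusp provides a one-parameter family of compact leaves, and all the other leaves are dense \cite{Dal}.

On a hyperbolic surface, two classical theorems describe the motion at unit speed along a leaf. The first one, due to Dani \cite{Dani} after the work of Margulis \cite{Mar}, says that a horocycle spends an arbitrarily large proportion of its time in a compact set. The second one, due to Dani and Smillie \cite{DS}, says that every nonperiodic horocycle is equidistributed. It is the model of Ratner's equidistribution theorem \cite{Rat}.

In variable curvature, compact manifolds have been studied by Marcus \cite{Marcus}, Bowen and Marcus \cite{BM} and Yue \cite{Yue}, among others. In the presence of cusps, Schapira proved non-divergence for geometrically finite manifolds \cite{S1}, and then equidistribution for surfaces \cite{S2}. She assumes that the parabolic subgroups have purely exponential growth, a condition denoted by $(*)$, and she measures the leaves with the Patterson measure. In variable curvature this measure need not be comparable to the Riemannian one. These results therefore do not tell how much time a horocycle spends in the cusps.

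The aim of this work is to decide when the two classical theorems hold for the Riemannian volume of the leaves, with no assumption on the cusps. To our knowledge this was not known even for surfaces.

Let $B^+(u,r)$ be the ball of the leaf of $u$ for the Hamenst\"adt distance $d^+$, and let $M_{r,u}$ be the normalized Riemannian volume of this ball, seen as a probability measure on $\tm$. Denote by $\hgt$ the height in the cusps, and put
$$
s(u,r)=\log r-\hgt(g^{-\log r}u).
$$
This quantity tends to $+\infty$ with $r$ exactly when the leaf of $u$ is not compact. When the Burger--Roblin measure $m_{BR}$ is finite, $\mbr$ denotes the associated probability measure. In terms of the curvature alone, the answer is the following.

\medskip\noindent
{\bf Theorem \ref{quarter}:} {\em
{\bf a-} If $b<2$, then for every compact set $C\subset\tm$ there is $c>0$ such that
$$
M_{r,u}(\hgt\ge L)\le c\,e^{-(n-1)(1-b/2)L}\qquad (u\in C,\ r\ge1,\ L\ge0).
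$$
{\bf b-} Suppose that $b<2$ and, if $n\ge3$, that the curvature tensor has bounded derivative. Then $m_{BR}$ is finite, and $M_{r_j,u_j}\to\mbr$ if and only if $s(u_j,r_j)\to+\infty$. In particular, every noncompact leaf is equidistributed.\\
{\bf c-} In every dimension there is an example with $-4\le K\le-1$ such that, for a residual set of vectors $u$, the whole mass of $M_{r,u}$ escapes to infinity along a sequence of radii.}

\medskip
For an arbitrary pinching we obtain necessary and sufficient conditions. Given a cusp, let $A(y)$ be the volume of its closed horosphere of height $y\in\R$; negative heights correspond to long closed horospheres. Put
$$
W_h(y)=\frac{A(y)\,A(h/2)}{A\big((h+y)/2\big)},\qquad -h\le y\le h.
$$
For a horosphere which climbs to the height $h$ in the cusp, $W_h$ gives the distribution of its volume among the heights. In curvature $-1$ it equals $A(0)e^{-(n-1)y/2}$. Consider the conditions
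\begin{gather}
\lim_{L\to\infty}\ \sup_{h\ge L}\ \int_L^hW_h=0,\tag{ND}\\
\sup_{h\ge0}\int_0^hW_h<\infty\qquad\text{and}\qquad\lim_{\tau\to\infty}\ \inf_{h\ge\tau}\ \int_{-\tau}^0W_h=+\infty.\tag{E}
\end{gather}
For surfaces we average on arbitrary arcs of horocycles. In higher dimension we use the {\em Poisson means} $P_{r,u}$, whose density for the volume of the leaf is proportional to $(1+d^+(u,\cdot)/r)^{-k}$, for any fixed $k>2(n-1)b$.

\medskip\noindent
{\bf Theorems \ref{nondiv} and \ref{equi}:} {\em
The family $(P_{r,u})_{u\in C,\,r\ge1}$ is tight for every compact set $C$ if and only if each cusp satisfies {\rm(ND)}. The means $P_{r,u}$ converge, for every noncompact leaf, to a probability measure which gives no mass to the union of the compact leaves if and only if each cusp satisfies {\rm(E)}. The limit is then $\mbr$. For $n=2$ the same statements hold for the arc length means.}

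\medskip
Under (E), the means on balls also converge along a set of radii of logarithmic density one (Corollary \ref{density}). For $n\ge3$, we prove their convergence along all radii only in the setting of Theorem \ref{quarter}.

If the cusps satisfy $(*)$, or if the curvature tends to a constant in each of them, then (ND) holds, and (E) is equivalent to the divergence of $\pi_1(M)$ (Corollary \ref{regular}). Thus equidistribution can hold when the Bowen--Margulis measure is infinite. For a convergent lattice with such cusps, the dense leaves lose no mass, and yet all their limit measures are carried by the compact leaves.

The main tool is a Shadow Lemma for the volume of horospheres (Theorem \ref{shadow}), which takes the place of the Shadow Lemma of \cite{S1}. The integral of $A(y)/A((h+y)/2)$ over $[0,h]$ was introduced by Dal'bo, Peign\'e, Picaud and Sambusetti \cite{DPPS1,DPPS2} in their study of the volume growth of the universal cover. The role of the $1/4$-pinching in that problem, and the use of cusps with oscillating curvature, are also due to them. Here we need the negative heights as well. As in \cite{S1}, we compare the deep part of each excursion with a shallower part. Doing so at negative heights plays the role of the linearization technique of \cite{DS,DM}. The limit measures are then identified by the unique ergodicity theorem of Roblin \cite{Rob} and of Choi and Kim \cite{CK}. On hyperbolic surfaces, the quantity $s(u,r)$ appears in the work of Str\"ombergsson \cite{St2}.

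The text is organized as follows. Section \ref{s2} contains notation and elementary geometric lemmas. The Shadow Lemma is proved in Section \ref{s3}, and the two criteria in Section \ref{s4}. Section \ref{s5} deals with $1/4$-pinched manifolds.

\section{Manifolds of finite volume}\label{s2}

\subsection{Generalities}

We refer to \cite{Bow,Rob} for what follows. Write $M=\Gamma\backslash\M$, and let $\pi:\ttm\to\M$ be the projection. The Busemann cocycle is $\beta_\xi(x,y)=\lim_{z\to\xi}\big(d(x,z)-d(y,z)\big)$. The endpoints of the geodesic of $u\in\ttm$ are $u^-$ and $u^+$. The strong unstable horosphere of $u$ is
$$
H^+(u)=\{v:\ v^-=u^-,\ \beta_{u^-}(\pi v,\pi u)=0\}.
$$
We identify it with its projection, a $C^2$ hypersurface of $\M$, and $\vol$ denotes the Riemannian volume of this hypersurface. Its principal curvatures lie in $[1,b]$ \cite{HI}. For $t\ge0$, the Jacobian of $g^t$ on $H^+(u)$ thus lies between $e^{(n-1)t}$ and $e^{(n-1)bt}$.

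Every point of $\D$ is either radial or parabolic, and every orbit of $\Gamma$ in $\D$ is dense. The image of $H^+(u)$ in $\tm$ is compact if and only if $u^-$ is parabolic. We fix a $\Gamma$-invariant family of pairwise disjoint closed horoballs, one at each parabolic point. The letter $\cH$ always denotes one of them, $\xi$ its centre and $\Pi$ its stabilizer. The family is locally finite and consists of finitely many orbits, the cusps. The group $\Pi$ acts freely, properly and cocompactly on $\partial\cH$. Put
$$
\hgt_\cH(x)=\beta_\xi(\partial\cH,x),\qquad \hgt(x)=\max\big(0,\sup_\cH\hgt_\cH(x)\big).
$$
These functions are $1$-Lipschitz, and $\hgt$ induces a proper function on $M$. The height of a vector is that of its base point.

Let $S_y=\{\hgt_\cH=y\}\subset\M$ and $A(y)=\vol(\Pi\backslash S_y)$. The bounds on the Jacobian give
\begin{equation}\label{A}
e^{-(n-1)bt}\le A(y+t)/A(y)\le e^{-(n-1)t}\qquad(y\in\R,\ t\ge0).
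\end{equation}
In particular $W_h(0)=A(0)$, and $\log W_h$ is Lipschitz uniformly in $h$. We use this freely, for instance to compare sums with integrals.

The constants implicit in $\lesssim$, $\gtrsim$, $\asymp$ depend only on $M$, on the family of horoballs, on the exponent $k$, and on the parameters written as subscripts.

\subsection{Horospherical balls}

For $x\in\M$, the visual distance on $\D$ is $d_x(\eta,\eta')=\exp(-\frac12\beta_\eta(x,p)-\frac12\beta_{\eta'}(x,p))$, where $p$ is any point of the geodesic $(\eta\eta')$ \cite{Bou}. The Hamenst\"adt distance on a strong unstable horosphere (see \cite{S1}) is
\begin{equation}\label{ham}
\begin{split}
d^+(u,v)&=\exp\big(\tfrac12\beta_{u^+}(x,\pi u)+\tfrac12\beta_{v^+}(x,\pi v)\big)\,d_x(u^+,v^+)\\
&=\lim_{t,t'\to+\infty}\exp\tfrac12\big(d(\pi g^tu,\pi g^{t'}v)-t-t'\big).
\end{split}
\end{equation}
It satisfies $d^+(g^tu,g^tv)=e^td^+(u,v)$. The last expression in (\ref{ham}) is nonincreasing in $t$ and $t'$, so that
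\begin{equation}\label{mono}
2\log d^+(u,v)\le d(\pi g^{-y}u,\pi g^{-y'}v)+y+y'\qquad(y,y'\in\R).
\end{equation}

The inner triangle of an ideal triangle is formed by the contact points of three pairwise tangent horospheres centred at its vertices. We fix a bound $\alpha>0$ for the diameters of inner triangles.

\begin{lem}\label{balls}
Let $u\in\ttm$ and $v\in H^+(u)$.\\
{\bf a-} The numbers $d(\pi u,\pi v)$ and $\beta_{u^+}(\pi v,\pi u)$ differ from $2\log^+d^+(u,v)$ by at most $\alpha$. If $d^+(u,v)\le1$, then $d(\pi u,\pi v)\lesssim d^+(u,v)$.\\
{\bf b-} For $1/R\le r\le R$, the sets $H^+(u)\cap B(\pi u,r)$ and $B^+(u,r)$ have volume $\asymp_R1$. For $r\ge1$, $\vol B^+(u,r)\lesssim r^{(n-1)b}$.\\
{\bf c-} If $n=2$, the balls $B^+(u,r)$ are arcs.
\end{lem}

\begin{proof}
{\bf a-} Put $t=-\log d^+(u,v)$. Since $d^+(g^tu,g^tv)=1$, the inner triangle of $(u^-,u^+,v^+)$ consists of $\pi g^tu$, $\pi g^tv$ and a point $p\in(u^+v^+)$. If $t\ge0$, comparison with the hyperbolic plane gives $\sinh(d(\pi u,\pi v)/2)\le e^{-t}\sinh(\alpha/2)$, which is enough. If $t<0$, let $p'$ be the point of $[p\,v^+)$ at distance $|t|$ from $p$. Then $d(p',\pi v)\le\alpha$ and $\beta_{u^+}(p',\pi u)=2|t|$. Hence
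$$
2|t|-\alpha\le\beta_{u^+}(\pi v,\pi u)\le d(\pi u,\pi v)\le2|t|+\alpha.
$$

{\bf b-} Push $H^+(u)\cap B(\pi u,r)$ by the flow for all times in $[-r,r]$. The region swept out in $\M$ lies between $B(\pi u,r/2)$ and $B(\pi u,2r)$, so it has volume $\asymp_R1$. This gives the first estimate. By {\bf a}, it follows that $\vol B^+(u,e^{\alpha+1})\asymp1$. The other radii are obtained by applying the flow.

{\bf c-} We have $2\log d^+(u,v)=\lim_{t\to\infty}\big(\beta_{u^+}(\pi g^tv,\pi u)-t\big)$. On the horocycle $g^tH^+(u)$, the only critical point of $\beta_{u^+}(\cdot,\pi u)$ is its minimum $g^tu$. So $d^+(u,\cdot)$ is monotone on each side of $u$.
\end{proof}

The next lemma allows us to compare volumes on different horospheres without any regularity of the foliation.

\begin{lem}\label{transfer}
Let $S,S'$ be horospheres of $\M$, and let $E\subset S$, $E'\subset S'$ be Borel sets. If every point of $E$ is within $R$ of $E'$, then
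$\vol(E)\lesssim_R\vol\{x\in S':d(x,E')\le1\}$.
\end{lem}

\begin{proof}
Take a maximal $(2R+4)$-separated subset of $E$, with $N$ elements. By Lemma \ref{balls}b, $\vol(E)\lesssim_RN$. Choosing a point of $E'$ within $R+1$ of each of them gives $N$ disjoint unit balls centred in $E'$. Each one meets $S'$ in a set of volume $\gtrsim1$.
\end{proof}

\subsection{Intersection of a horosphere with a horoball}

Suppose that $u^-\ne\xi$. The {\em top} of $H^+(u)$ relative to $\cH$ is the vector $z\in H^+(u)$ such that $z^+=\xi$. It realizes the maximum of $\hgt_\cH$ on $H^+(u)$, and we denote this maximum by $h=h_\cH(u)$. Lemma \ref{balls}a, applied to $g^{-t}z$, gives
\begin{equation}\label{height}
\Big|\hgt_\cH(g^{-t}v)-\Big(h-t-2\log^+\big(e^{-t}d^+(z,v)\big)\Big)\Big|\le\alpha\qquad(v\in H^+(u),\ t\in\R).
\end{equation}
If $u^-=\xi$, we put $h_\cH(u)=+\infty$. The function $h_\cH:\ttm\to(-\infty,+\infty]$ is continuous. Indeed, $h_\cH(u)$ is within $2\alpha$ of $\hgt_\cH(u)+d(\pi u,\pi z)$, and the geodesic $(u^-\xi)$ leaves every compact set when $u^-\to\xi$.

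\begin{lem}\label{disjoint}
If $h_0\ge|y|+4\alpha+2$, the sets $\{v:\hgt_\cH(v)\ge y,\ h_\cH(v)\ge h_0\}$ associated with distinct horoballs are disjoint.
\end{lem}

\begin{proof}
For $t\ge0$, (\ref{height}) implies
$\hgt_\cH(g^{-t}v)\ge\min\big(h_\cH(v)-t,\ \hgt_\cH(v)+t\big)-2\alpha$. This also holds if $v^-=\xi$. With $t=|y|+2\alpha+1$, we see that $g^{-t}$ sends the set under consideration into $\cH$.
\end{proof}

\section{Volumes and the Shadow Lemma}\label{s3}

\subsection{Closed horospheres}

Fix $\cH$. Identify $\D\setminus\{\xi\}$ with the set of outer unit normals to $\partial\cH$, and let $\rho$ be the distance induced by $d^+$. It is $\Pi$-invariant. Let $x(\eta,y)$ be the point of height $y$ on the geodesic $(\xi\eta)$. Let $\lambda_y$ be the measure on $\D\setminus\{\xi\}$ which corresponds to the volume of $S_y$ under $\eta\mapsto x(\eta,y)$.

\begin{lem}\label{closed}
There is $t_0\ge0$ such that $\lambda_y(B_\rho(\eta,e^t))\asymp A(y)/A(t)$ for all $\eta$, all $y\in\R$ and all $t\ge t_0$.
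\end{lem}

\begin{proof}
Take a bounded Borel fundamental domain for $\Pi$, and $t_0\ge0$ such that its diameter is less than $e^{t_0}/2$. Let $N$ and $N'$ be the numbers of its translates which meet $B_\rho(\eta,e^t/2)$ and $B_\rho(\eta,e^t)$ respectively. Then
$$
NA(y)\le\lambda_y(B_\rho(\eta,e^t))\le N'A(y).
$$
By Lemma \ref{balls}b applied to $S_t$, we have $NA(t)\ge\lambda_t(B_\rho(\eta,e^t/2))\gtrsim1$ and $N'A(t)\le\lambda_t(B_\rho(\eta,2e^t))\lesssim1$.
\end{proof}

The same count gives the following estimate of \cite{DPPS1}, for $o\in\partial\cH$ and $t\ge0$:
\begin{equation}\label{count}
\#\{p\in\Pi:d(o,po)\le2t\}\asymp1/A(t).
\end{equation}

\subsection{The Shadow Lemma}

\begin{theo}\label{shadow}
Let $u\in\ttm$, $t\ge0$ and $\ell=\hgt_\cH(g^{-t}u)$.\\
{\bf a-} For every $y\in\R$,
$$
\vol\{v\in B^+(u,e^t):\ y\le\hgt_\cH(v)\le y+1\}\ \lesssim\ \frac{A(y)}{A\big(\max(0,(\ell+t+y)/2)\big)}.
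$$
{\bf b-} For every $D\ge0$ there is $R_D\ge1$, independent of $u$, $t$ and $\cH$, such that if $\ell\ge-D$, then
$$
\vol B^+(u,R_De^t)\ \gtrsim_D\ \frac{A(\ell-t)}{A(\ell)}.
$$
\end{theo}

\begin{proof}
Put $w=g^{-t}u$ and write $x=\pi w=x(\eta,\ell)$.

{\bf a-} The ball $B^+(u,e^t)$ is within $t+\alpha$ of $x$. The set to be measured is therefore within $1$ of $S_y\cap\overline B(x,t+\alpha+1)$. By (\ref{mono}), a point $x(\eta',y)$ which is within $t+\alpha+2$ of $x$ satisfies $2\log\rho(\eta,\eta')\le\ell+t+y+\alpha+2$. Lemmas \ref{transfer} and \ref{closed} give the result.

{\bf b-} In this part the constants may depend on $D$. Put $\ell'=\max(\ell,t_0)$, so that $0\le\ell'-\ell\le D+t_0$. As $\rho$ is unbounded on a connected space, there is $\eta_1$ with $\rho(\eta,\eta_1)=3e^{\ell'}$. Consider the two $\rho$-balls of radius $e^{\ell'}$ centred at $\eta$ and $\eta_1$. If $\eta'$ lies in either of them, then $d(x,x(\eta',\ell))\lesssim1$ by Lemma \ref{balls}a. Formula (\ref{ham}), applied on $S_\ell$, shows that the two balls are at $d_x$-distance $\gtrsim1$ from each other. Hence one of them, say $O$, is at $d_x$-distance $\gtrsim1$ from $w^-$.

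Let $\eta'\in O$, and let $v\in H^+(w)$ be the vector with $v^+=\eta'$. Since
$$
1\lesssim d_x(\eta',w^-)=\exp\big(-\tfrac12\beta_{v^+}(\pi w,\pi v)\big),
$$
Lemma \ref{balls}a gives $d^+(w,v)\lesssim1$, and then $d(\pi v,x(\eta',\ell))\lesssim1$. The rays from these two points to $\eta'$ are asymptotic, so $d(\pi g^tv,x(\eta',\ell-t))\lesssim1$. Thus the subset $x(O,\ell-t)$ of $S_{\ell-t}$ lies at bounded distance from a ball $B^+(u,Re^t)$ with $R\lesssim1$. Its volume is $\asymp A(\ell-t)/A(\ell)$ by Lemma \ref{closed}. We conclude by Lemma \ref{transfer}.
\end{proof}

\subsection{Profile of an excursion}

Let $H^+$ be a horosphere with top $z$ of height $h\ge1$ in $\cH$. We put
$$
T(y)=T_\cH(y)=\{v\in H^+:\hgt_\cH(v)\ge y\}.
$$

\begin{corol}\label{profile}
There is a constant $C_1\ge1$ with the following properties.\\
{\bf a-} If $|y|\le h$, then $\vol\{v\in H^+:y\le\hgt_\cH(v)\le y+1\}\lesssim W_h(y)/A(h/2)$.\\
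{\bf b-} Let $v\in H^+$ have height $y=\hgt_\cH(v)$, with $|y|\le h-C_1$. Then the ball $\Delta(v)=B^+(v,d^+(z,v)/2)$ has volume $\gtrsim W_h(y)/A(h/2)$, and $|\hgt_\cH-y|<C_1$ on it.
\end{corol}

\begin{proof}
For {\bf a}, (\ref{height}) shows that the set is contained in $B^+(z,e^t)$ with $t=(h-y+\alpha)/2+1$. Apply Theorem \ref{shadow}a, with $\ell=h-t$.

For {\bf b}, when $C_1$ is large, (\ref{height}) gives $2\log d^+(z,v)=h-y+O(1)$ and the bound on the heights. Define $t$ by $R_0e^t=d^+(z,v)/2$. Then $t=(h-y)/2+O(1)$, and $\ell=\hgt_\cH(g^{-t}v)=(h+y)/2+O(1)$ by (\ref{height}). Both are nonnegative if $C_1$ is large enough, and Theorem \ref{shadow}b applies with $D=0$.
\end{proof}

Summing {\bf a}, we obtain
\begin{equation}\label{upper}
A(h/2)\vol T(y)\lesssim\int_{y-1}^hW_h\qquad(1-h\le y\le h).
\end{equation}
Let $[y_0,y_1]\subset[C_1-h,h-C_1]$. Suppose that a Borel set $F\subset H^+$ contains, for each $y\in[y_0,y_1]$, a ball $\Delta(v)$ with $\hgt_\cH(v)=y$. Integrating {\bf b} in $y$ gives
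\begin{equation}\label{lower}
A(h/2)\vol\big(F\cap T(y_0-C_1)\big)\gtrsim\int_{y_0}^{y_1}W_h.
\end{equation}
This applies to $F=H^+$, on which $\hgt_\cH$ takes all the values in $(-\infty,h]$.

\section{Horospherical means}\label{s4}

\subsection{Definitions}

Fix $k>2(n-1)b$. The means $M_{r,u}$ and $P_{r,u}$ are the probability measures on $H^+(u)$ proportional to
$$
\mathbf 1_{B^+(u,r)}\vol\qquad\text{and}\qquad(1+d^+(u,\cdot)/r)^{-k}\vol.
$$
The second measure is finite by Lemma \ref{balls}b. If $n=2$, an {\em arc mean} of centre $u$ and radius $r$ is the normalized length of an arc $I\subset H^+(u)$ containing $u$, with $\sup_Id^+(u,\cdot)=r$. The means $M_{r,u}$ are of this kind. So are the forward and backward Birkhoff averages of the unit speed horocycle flow.

An {\em admissible mean} is a Poisson mean or, if $n=2$, an arc mean. We keep the same notation for the projections of the means to $\tm$. Unless otherwise stated, convergence is tested on bounded continuous functions.

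The function $s(u,r)=\log r-\hgt(g^{-\log r}u)$ is nondecreasing in $r$, and $-\hgt(u)\le s(u,r)\le\log r$ for $r\ge1$. It tends to $+\infty$ if $u^-$ is radial, and it is bounded above if $u^-$ is parabolic.

Let $\delta$ be the critical exponent of $\Gamma$. The group is {\em divergent} if $\sum_\gamma e^{-\delta d(o,\gamma o)}=\infty$, and {\em convergent} otherwise. In the divergent case the Patterson density $(\nu_x)$ is unique up to a factor and is carried by the radial points \cite{Rob}. The {\em Burger--Roblin measure} $m_{BR}$ on $\tm$ is induced by the measure $d\nu_x(v^-)\,dx$ on $\ttm$, where $x=\pi v$.

Let $\mathcal S\simeq\D\times\R$ be the space of horospheres. We call a measure on $\tm$ {\em invariant} if its lift is $\int\vol_{H^+}d\mu(H^+)$ for a $\Gamma$-invariant Radon measure $\mu$ on $\mathcal S$. This is the case of $m_{BR}$, with $d\mu=e^{-\delta t}d\nu_o(v^-)\,dt$ and $t=\beta_{v^-}(\pi v,o)$. Since $\Gamma$ contains parabolic elements, its length spectrum is not arithmetic \cite{Dal,DP}. The following theorem therefore applies. It extends a theorem of Roblin \cite{Rob}, which requires a finite Bowen--Margulis measure.

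\begin{theo}[Choi--Kim {\cite[Theorem 1.10]{CK}}]\label{unique}
If a nonzero $\Gamma$-invariant Radon measure on $\mathcal S$ is carried by the horospheres centred at radial points, then $\Gamma$ is divergent, and this measure is unique up to a factor.
\end{theo}

So an invariant probability measure which gives no mass to the union of the compact leaves can exist only if $\Gamma$ is divergent and $m_{BR}$ is finite, and it is then equal to $\mbr$.

Invariant measures are produced by the usual F\o lner argument. For a function $\varphi$ on a horosphere, let $\osc_R\varphi(v)=\sup\{|\varphi(v)-\varphi(v')|:d^+(v,v')\le R\}$.

\begin{lem}\label{folner}
Let $\varphi_j\ge0$ be integrable functions on horospheres $H_j^+$, such that $\int\osc_R\varphi_j\,d\vol=o(\int\varphi_j\,d\vol)$ for every $R$. Then every vague limit on $\tm$ of the normalized measures $\varphi_j\vol$ is invariant. This applies to any sequence of admissible means whose radii tend to infinity.
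\end{lem}

\begin{proof}
For $f\in C_c(\ttm)$, let $\hat f\in C_c(\mathcal S)$ be its integral along the leaves. Suppose that $\hat f=0$, and let $R$ bound the $d^+$-diameter of the support of $f$ in each leaf. Subtracting a constant from $\varphi_j$ in each term, we get
$$
\Big|\sum_{\gamma\in\Gamma}\int_{H_j^+}\varphi_j\,(f\circ\gamma)\,d\vol\Big|\le\Big\|\sum_\gamma|f\circ\gamma|\Big\|_\infty\int_{H_j^+}\osc_R\varphi_j\,d\vol.
$$
Hence, if $\widetilde m$ is the lift of the limit, $\widetilde m(f)$ depends only on $\hat f$. Every nonnegative $\psi\in C_c(\mathcal S)$ is of the form $\hat f$ with $f\ge0$: take $f=f_0\psi/\hat f_0$, where $f_0\ge0$ and $\hat f_0>0$ on the support of $\psi$. So $\hat f\mapsto\widetilde m(f)$ is a positive $\Gamma$-invariant linear form on $C_c(\mathcal S)$, which gives $\mu$.

For a Poisson weight with $r\ge1$ we have $\osc_R\varphi\lesssim_R\varphi/r$. For an arc, $\osc_R\varphi$ is supported in two balls of radius $R+1$ around the endpoints, while the length tends to infinity.
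\end{proof}

\subsection{Contribution of one horoball}

The next proposition gives the sufficiency of both criteria. Put $C_2=C_1+2\alpha+3$.

\begin{prop}\label{key}
Let $m$ be an admissible mean of centre $u$ and radius $r$. Suppose that
$$
C_2-s(u,r)\le y_0<y_1\le y_2-C_1,
$$
and that $\hgt_\cH$ reaches a value $\ge y_2$ on $H^+(u)$. Then $h=h_\cH(u)$ is finite. If moreover $h\ge\max(1,C_1-y_0)$, then
$$
m(T(y_2))\ \lesssim\ \frac{\int_{y_2-1}^hW_h}{\int_{y_0}^{y_1}W_h}\ m(T(y_0-C_1)).
$$
\end{prop}

\begin{proof}
Write $t=\log r$ and $s=s(u,r)$, so that $\hgt_\cH(g^{-t}u)\le t-s$. If $u^-=\xi$, the height $\hgt_\cH$ is constant on $H^+(u)$ and at most $-s<y_2$, which is excluded. So the top $z$ exists. Put $r'=\max(r,d^+(u,z))$. By (\ref{height}), $h+s-\alpha\le2\log r'$. Using (\ref{height}) again, every $v\in T(y_0-C_1)$ satisfies
\begin{equation}\label{small}
d^+(z,v)\le e^{(h-y_0+C_1+\alpha)/2}\le e^{(h+s-\alpha-3)/2}\le r'/4.
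\end{equation}

If $m=P_{r,u}$, it follows that $r+d^+(u,\cdot)\asymp r'$ on $T(y_0-C_1)$. The density of $m$ is thus constant on this set up to a bounded factor, and (\ref{upper}) and (\ref{lower}) give the result.

Suppose now that $m$ is the mean on an arc $I$. If $I$ were contained in $T(y_0-C_1)$, then (\ref{small}) would give $d^+(u,z)\le r'/4$ and $r\le r'/2$, which is absurd. We may assume that $I$ meets $T(y_2)$. It then contains a subarc $J$ joining a point of height $<y_0-C_1$ to a point of height $\ge y_1+C_1$. For $y\in[y_0,y_1]$, choose $v\in J$ of height $y$. The ball $\Delta(v)$ is an arc which contains neither endpoint of $J$, so $\Delta(v)\subset I$. We conclude by (\ref{upper}), and by (\ref{lower}) with $F=I$.
\end{proof}

For the necessity, we use means which are governed by a single excursion.

\begin{lem}\label{single}
Let $\sigma\ge0$ and $\sigma'=\sigma+C_1+\alpha+2$. There is $h_\sigma\ge\sigma'$ with the following property. Suppose that $|\hgt_\cH(u)|\le\sigma$ and that $h=h_\cH(u)$ satisfies $h_\sigma\le h<\infty$. Let $r=e^{(h+\sigma')/2}$, and let $m$ be $M_{r,u}$ or $P_{r,u}$. Then for $0\le y\le h-C_1-1$,
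$$
m(T(y-C_1))\gtrsim\frac{\int_y^hW_h}{\int_{-\sigma'}^hW_h},\qquad
m(\hgt_\cH\le y)\lesssim\frac{\int_{-\sigma'}^yW_h}{\int_0^hW_h},
$$
with constants independent of $\sigma$.
\end{lem}

\begin{proof}
Let $\varphi$ be the weight defining $m$. By (\ref{height}), the vector $u$ and the set $T(-C_1)$ lie in $B^+(z,r/2)$. Hence $\varphi\gtrsim1$ on $T(-C_1)$, and $\varphi\lesssim(r/d^+(z,\cdot))^k$ everywhere. In view of (\ref{lower}), it suffices to prove that
\begin{equation}\label{tail}
A(h/2)\int_{\{\hgt_\cH\le y\}}\varphi\,d\vol\lesssim\int_{-\sigma'}^yW_h\qquad(0\le y\le h).
\end{equation}
The heights in $[-\sigma',y]$ are dealt with by Corollary \ref{profile}a.

For an integer $1\le j\le h-\sigma'$, consider the heights in $[-\sigma'-j,-\sigma'-j+1]$. There $d^+(z,\cdot)\gtrsim re^{j/2}$, so $\varphi\lesssim e^{-kj/2}$. Moreover $W_h(-\sigma'-j)\le e^{(n-1)bj}W_h(-\sigma')$ by (\ref{A}). As $k>2(n-1)b$, these heights contribute $\lesssim W_h(-\sigma')$ to (\ref{tail}).

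Finally, where $\hgt_\cH\le1-h$ we have $d^+(z,\cdot)\gtrsim e^h$. By Lemma \ref{balls}b, the integral of $\varphi$ on this set is $\lesssim r^ke^{-(k-(n-1)b)h}$. This last expression is at most $1$ when $h$ is large in terms of $\sigma$. Since $A(h/2)\le W_h(-\sigma')$, (\ref{tail}) follows.
\end{proof}

\subsection{Non-divergence}

\begin{theo}\label{nondiv}
The following are equivalent.\\
{\bf(i)} Each cusp satisfies {\rm(ND)}.\\
{\bf(ii)} For every compact set $C\subset\tm$, the family $(P_{r,u})_{u\in C,\,r\ge1}$ is tight.\\
If $n=2$, the Poisson means can be replaced by the means $M_{r,u}$, or by all the arc means.
\end{theo}

\begin{proof}
Let $m$ be an admissible mean of centre $u$ and radius $r\ge1$, with $\hgt(u)\le\sigma$. Then $s(u,r)\ge-\sigma$. For $L$ large, apply Proposition \ref{key} with $y_0=\sigma+C_2$, $y_1=y_0+1$ and $y_2=L$. The sets $T_\cH(y_0-C_1)$ lie in the horoballs $\cH$, so they are disjoint. Summing over $\cH$ gives
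\begin{equation}\label{quant}
m(\hgt\ge L)\ \lesssim_\sigma\ \max_{\rm cusps}\ \sup_{h\ge L}\int_{L-1}^hW_h.
\end{equation}
Thus (i) implies (ii), for all admissible means.

Conversely, suppose that (ii) holds for the means $P_{r,u}$ or for the means $M_{r,u}$, and fix $\cH$. For every $h\ge0$ there is a vector $u$ based on $\partial\cH$ with $h_\cH(u)=h$. These vectors project into a compact subset of $\tm$. Lemma \ref{single} with $\sigma=0$ provides a function $\varepsilon(L)\to0$ such that, for $L$ large,
$$
\int_L^hW_h\le\varepsilon(L)\int_{-\sigma'}^hW_h\qquad(h\ge L+C_1+1).
$$
Choose $L_0$ with $\varepsilon(L_0)\le1/2$. Then $\int_{-\sigma'}^hW_h\le2\int_{-\sigma'}^{L_0}W_h\lesssim1$ for all large $h$. It follows that $\sup_{h\ge L}\int_L^hW_h\lesssim\varepsilon(L-C_1-1)$ for $L$ large.
\end{proof}

\subsection{Equidistribution}

\begin{theo}\label{equi}
The following are equivalent.\\
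{\bf(i)} Each cusp satisfies {\rm(E)}.\\
{\bf(ii)} For every $u$ whose leaf is not compact, $P_{r,u}$ converges as $r\to\infty$ to a probability measure which gives no mass to the union of the compact leaves.\\
{\bf(iii)} The group $\Gamma$ is divergent, $m_{BR}$ is finite, and $P_{r_j,u_j}\to\mbr$ whenever $s(u_j,r_j)\to+\infty$.\\
If $n=2$, the Poisson means can be replaced by the means $M_{r,u}$, or by all the arc means.

Moreover, if $\sup_h\int_0^hW_h=\infty$ for some cusp, then for a residual set of vectors $u$ there are radii $r_j\to\infty$ such that $M_{r_j,u}$ and $P_{r_j,u}$ tend vaguely to $0$.
\end{theo}

\begin{proof}
It is clear that (iii) implies (ii). The first two steps show that (i) implies (iii). In these steps, $(m_j)$ is a sequence of admissible means with $s(u_j,r_j)\to+\infty$.

\smallskip\noindent
{\bf First step: the means avoid the cusps and the compact leaves.} Fix $L\ge0$. For $\tau>L+C_1$, put $h_0=\tau+C_1+4\alpha+2$ and
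$$
U(L,\tau)=\bigcup_\cH\{v:\ \hgt_\cH(v)>-L,\ h_\cH(v)>h_0\}.
$$
This set is open and $\Gamma$-invariant. It contains $\{\hgt>h_0\}$, and all the closed horospheres of height $>-L$.

When $s(u_j,r_j)\ge\tau+C_2$, apply Proposition \ref{key} with $y_0=-\tau$, $y_1=-L-C_1$ and $y_2=-L$ to each horoball which contributes to $U(L,\tau)\cap H^+(u_j)$. The corresponding sets $T_\cH(-\tau-C_1)$ are disjoint by Lemma \ref{disjoint}. Hence
$$
\limsup_j\,m_j(U(L,\tau))\ \lesssim\ \max_{\rm cusps}\ \sup_{h\ge h_0}\ \frac{\int_{-L-1}^hW_h}{\int_{-\tau}^{-L-C_1}W_h}.
$$
We have $W_h\lesssim_L1$ on $[-L-C_1,0]$. By (E), the right-hand side therefore tends to $0$ when $\tau\to\infty$. So $(m_j)$ is tight, and its limits give no mass to the union of the closed horospheres of height $>-L$. This holds for every $L$.

\smallskip\noindent
{\bf Second step: identification of the limit.} Since $\log r_j\ge s(u_j,r_j)$, the radii tend to infinity. By Lemma \ref{folner}, every limit of $(m_j)$ is invariant. The first step and Theorem \ref{unique} now give (iii).

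\smallskip\noindent
{\bf Third step: (ii) implies (i).} Suppose that a cusp does not satisfy (E). Then there is $c>0$ such that, for every $\tau$, the open set
$$
\mathcal B_\tau=\Big\{h>\tau:\ \int_0^hW_h>c\int_{-\tau}^0W_h\Big\}
$$
is unbounded. If the first half of (E) fails, this follows from $\int_{-\tau}^0W_h\lesssim_\tau1$. If the second half fails, the nondecreasing function $\tau\mapsto\inf_{h\ge\tau}\int_{-\tau}^0W_h$ is bounded, and we use $\int_0^hW_h\gtrsim1$ for $h\ge1$.

Let $G_j$ be the set of vectors $u$ for which there exist $\sigma>0$ and a horoball $\cH$ above this cusp such that
$$
|\hgt_\cH(u)|<\sigma,\qquad h_\cH(u)\in\mathcal B_{\sigma'},\qquad h_\cH(u)>\max(j+C_1+1,h_\sigma).
$$
It is open and $\Gamma$-invariant. It is also dense. Indeed, the vectors $u_0$ such that $u_0^-$ is the centre of such a horoball $\cH$ are dense, and $h_\cH$ takes all large values on any connected neighbourhood of $u_0$. The union of the compact leaves is meagre. So the vectors of $\bigcap_jG_j$ whose leaf is not compact form a residual set.

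Let $u$ be such a vector. Lemma \ref{single} with $y=0$ provides $c'>0$ and radii $r_j\to\infty$ such that $M_{r_j,u}$ and $P_{r_j,u}$ give mass at least $c'$ to
$$
Z_j=\bigcup_\cH\{v:\ \hgt_\cH(v)\ge-C_1,\ h_\cH(v)\ge j\}.
$$
These sets decrease. By local finiteness they are closed, and their intersection is a union of compact leaves. Any limit probability measure gives mass at least $c'$ to this intersection, so (ii) fails.

\smallskip\noindent
{\bf Fourth step: escape of mass.} If $\sup_h\int_0^hW_h=\infty$, replace the condition $h_\cH(u)\in\mathcal B_{\sigma'}$ in the definition of $G_j$ by
$$
h=h_\cH(u)<\infty\qquad\text{and}\qquad\int_0^hW_h>j\int_{-\sigma'}^jW_h.
$$
The set $G_j$ is still open and dense. For $u\in\bigcap_jG_j$, the second estimate of Lemma \ref{single} shows that $M_{r_j,u}$ and $P_{r_j,u}$ give mass $\lesssim1/j$ to $\{\hgt\le j\}$.
\end{proof}

\begin{corol}\label{density}
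Suppose that each cusp satisfies {\rm(E)}, and that the leaf of $u$ is not compact. Then $M_{e^t,u}\to\mbr$ when $t\to\infty$ in a set of density one.
\end{corol}

\begin{proof}
The function $G(t)=\log\vol B^+(u,e^t)$ is nondecreasing, and $G(t)-G(0)\le(n-1)bt+O(1)$ for $t\ge0$. For $N\ge4(n-1)b$, let $\Sigma_N$ be the set of $t\ge0$ such that $G(t')-G(t)\le N(t'-t)$ for all $t'\ge t$. If $T$ is large and $t\le T$, this inequality can only fail for $t'\le2T$. The maximal inequality for the measure $dG$ then shows that $[0,T]\setminus\Sigma_N$ has measure $\lesssim T/N$. By a diagonal argument, it suffices to prove the convergence along each $\Sigma_N$.

Let $r=e^t$ with $t\in\Sigma_N$. With the exponent $k=N+1$, we have $M_{r,u}\lesssim_NP_{r,u}$. By Theorem \ref{equi}, the vague limits of these means are probability measures which give no mass to the union of the compact leaves. Let $\varphi$ be equal to $1$ on $B^+(u,r)$ and decrease linearly in $d^+(u,\cdot)$ to $0$ at the radius $r+\sqrt r$. Then $\int\varphi\,d\vol\sim\vol B^+(u,r)$, and Lemma \ref{folner} applies to these weights. The limits are thus invariant, and equal to $\mbr$.
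\end{proof}

\subsection{Regular cusps}

Let us call a cusp {\em regular} if $A(y)\asymp\exp(-\int_0^ya)$ for $y\ge0$, where $a$ is a continuous function which has a limit $2\omega$ at infinity. By (\ref{A}), $0<\omega<\infty$. A cusp in which the curvature tends to a constant is regular, by comparison of Jacobi fields. A cusp satisfying the condition $(*)$ of \cite{S1} is regular by (\ref{count}).

\begin{corol}\label{regular}
Suppose that all the cusps are regular. Then {\rm(ND)} holds, and:\\
{\bf a-} if $\Gamma$ is divergent, {\rm(E)} holds, so that the admissible means of every noncompact leaf converge to $\mbr$;\\
{\bf b-} if $\Gamma$ is convergent, every vague limit of admissible means with a fixed centre and radii tending to infinity is a probability measure carried by the union of the compact leaves.
\end{corol}

\begin{proof}
For $0\le y\le h$ we have $W_h(y)\lesssim e^{-\omega y/2}$. This gives (ND) and the first half of (E). Assertion {\bf b} follows from Theorem \ref{nondiv}, Lemma \ref{folner} and Theorem \ref{unique}.

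For $\tau$ fixed and $h$ large, $W_h(y)\asymp A(y)e^{\omega y}$ on $[-\tau,0]$, with constants independent of $\tau$. To prove {\bf a}, it is therefore enough to show that $\int_{-\infty}^0A(y)e^{\omega y}dy=\infty$.

Suppose that this integral is finite. Let $O$ be a $\rho$-ball and $V=\{x(\eta,y):\eta\in O,\ y<0\}$. Then $\int_Ve^{-\omega d(o,x)}dx<\infty$. Since $\Gamma$ acts minimally on $\D$, finitely many translates of $V$ cover the complement of a compact subset of $\M$. Hence $\int_{\M}e^{-\omega d(o,x)}dx<\infty$, and the Poincar\'e series of $\Gamma$ converges at $\omega$. By (\ref{count}), $\omega$ is the critical exponent of $\Pi$, so $\omega\le\delta$. Thus $\Gamma$ is convergent.
\end{proof}

Under $(*)$ the group is divergent \cite{DOP}, and we are in case {\bf a}. The constructions of \cite{DPPS3}, with cusp profiles of the form $y^pe^{-cy}$, give convergent lattices with regular cusps in every dimension. They also give surfaces in case {\bf a} whose Bowen--Margulis measure is infinite.

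\section{Quarter-pinched manifolds}\label{s5}

\begin{theo}\label{quarter}
{\bf a-} Suppose that $b<2$, and put $\kappa=(n-1)(1-b/2)$. For every compact set $C\subset\tm$,
$$
M_{r,u}(\hgt\ge L)\lesssim_Ce^{-\kappa L}\qquad(u\in C,\ r\ge1,\ L\ge0).
$$
{\bf b-} Suppose that $b<2$ and, if $n\ge3$, that the curvature tensor has bounded covariant derivative. Then $\Gamma$ is divergent, $m_{BR}$ is finite, and $M_{r_j,u_j}\to\mbr$ if and only if $s(u_j,r_j)\to+\infty$.\\
{\bf c-} For every $n\ge2$ there is a finite volume $n$-manifold with $-4\le K\le-1$, all the derivatives of the curvature being bounded, with the following property. For a residual set of vectors $u$, there are radii $r_j\to\infty$ such that $M_{r_j,u}$ tends vaguely to $0$.
\end{theo}

Assertion {\bf b} also applies to pieces of long closed horospheres. Suppose that $u^-=\xi$ and $\hgt_\cH(u)=-y$. As the horoballs are disjoint, $\hgt(g^{-t}u)\le|t-y|$, so $s(u,r)\ge\min(y,2\log r-y)$. The balls $B^+(u,r)$ thus become equidistributed as soon as $y\to\infty$ and $re^{-y/2}\to\infty$. This is the threshold found by Str\"ombergsson \cite{St1} for hyperbolic surfaces.

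\subsection{Doubling}

When $b<2$, (\ref{A}) gives
\begin{equation}\label{Wq}
W_h(y)\le A(0)e^{-\kappa y}\quad(0\le y\le h),\qquad W_h(y)\ge A(0)e^{-\kappa y}\quad(-h\le y\le0).
\end{equation}
Hence (ND) and (E) hold, and it remains to pass from Poisson means to balls.

\begin{prop}\label{doubling}
If $b<2$, then $\vol B^+(u,2r)\lesssim\vol B^+(u,r)$ for all $u$ and all $r\ge1$. Consequently, if $k$ is large enough, $M_{r,u}\lesssim P_{r,u}$ for $r\ge1$.
\end{prop}

\begin{proof}
Choose $D$ such that every point of $\M$ is within $D$ of one of the horoballs. By Lemma \ref{balls}b, we may assume that $r=R_De^t$ with $t\ge0$. Choose $\cH$ with $\ell=\hgt_\cH(g^{-t}u)\ge-D$. On $B^+(u,2r)$ we have $\hgt_\cH\ge\ell-t-O(1)$. Cut this ball according to the height, and apply Theorem \ref{shadow}a with $\log(2r)=t+O(1)$ in place of $t$. With (\ref{A}), we get
$$
\vol B^+(u,2r)\lesssim\sum_{j\ge0}\frac{A(\ell-t+j)}{A(\ell+j/2)}\le\frac{A(\ell-t)}{A(\ell)}\sum_{j\ge0}e^{-\kappa j}.
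$$
By Theorem \ref{shadow}b, this is $\lesssim\vol B^+(u,r)$. If $2^k$ exceeds the doubling constant, the integral of the Poisson weight is $\lesssim\vol B^+(u,r)$, which gives the last assertion.
\end{proof}

\subsection{The boundary of a ball}

In this paragraph, $b<2$ and the curvature tensor has bounded derivative. The first lemma is a uniform version of the regularity theorem of Hirsch and Pugh \cite{HP}. We include its short proof.

\begin{lem}\label{hess}
If $F$ is the difference of two Busemann functions, then $|\Hess F|\lesssim|\nabla F|$ at every point.
\end{lem}

\begin{proof}
Fix $x\in\M$. In $T^1_x\M$, join the directions of the two centres by a minimizing arc $(v_\sigma)_{0\le\sigma\le\sigma_1}$ of unit speed, so that $\sigma_1\asymp|\nabla F(x)|$. Let $c_\sigma(t)=\exp(tv_\sigma)$. Use parallel transport along $c_\sigma$ to identify the tangent spaces with $T_x\M$, and let $p_\sigma$ be the orthogonal projection onto $\R v_\sigma$. Put
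$$
U_\sigma(t)=\Hess\beta_{c_\sigma(\infty)}(c_\sigma(t))+p_\sigma,\qquad Q_\sigma(t)=R(\cdot,\dot c_\sigma)\dot c_\sigma-p_\sigma.
$$
Then $1\le U_\sigma\le b$, and the Riccati equation reads $U_\sigma'=U_\sigma^2+Q_\sigma$.

The Jacobi field $J=\partial_\sigma c_\sigma$ and its derivative have norm $\lesssim e^{bt}$. A parallel unit field $E$ along $c_\sigma$, with fixed initial value, satisfies $\nabla_t\nabla_\sigma E=R(\dot c_\sigma,J)E$, so $|\nabla_\sigma E|\lesssim e^{bt}$. As $R$ and $\nabla R$ are bounded, $|\partial_\sigma Q_\sigma(t)|\lesssim e^{bt}$.

Let $Y'=-YU_0$ and $Z'=-U_{\sigma_1}Z$, with $Y(0)=Z(0)=\mathrm{Id}$. These operators have norm at most $e^{-t}$, and
$$
\big(Y(U_0-U_{\sigma_1})Z\big)'=Y(Q_0-Q_{\sigma_1})Z.
$$
Integration gives $|U_0(0)-U_{\sigma_1}(0)|\lesssim\sigma_1\int_0^\infty e^{(b-2)t}dt\lesssim\sigma_1$. Since $|p_0-p_{\sigma_1}|\lesssim\sigma_1$, the lemma follows.
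\end{proof}

We deduce that the spheres of $d^+$ are uniformly porous.

\begin{lem}\label{porous}
There are constants $t_1\ge0$ and $0<c\le1\le C$ with the following property. If $1/2\le d^+(w,v)\le2$ and $t\ge t_1$, there is $v'\in B^+(v,Ce^{-t})$ such that $|\log d^+(w,\cdot)|\ge ce^{-bt}$ on $B^+(v',ce^{-t})$.
\end{lem}

\begin{proof}
Put $\beta^\pm=\beta_{w^\pm}(\cdot,\pi w)$, $F=\beta^+-\beta^-$ and $\theta=|\nabla F|>0$. By Lemma \ref{hess}, $\log\theta$ is uniformly Lipschitz. Also $\theta(\pi w)=2$.

Consider first any $v$ with $1/4\le d^+(w,v)\le4$. Let $x_t=\pi g^tv$, and let $\chi(t)=\langle\nabla\beta^+,\nabla\beta^-\rangle(x_t)\in(-1,1)$. Since $\dot x_t=\nabla\beta^-$, the derivative $\chi'=\Hess\beta^+(\dot x_t,\dot x_t)$ lies between $1-\chi^2$ and $b(1-\chi^2)$. So $q=(1-\chi)/(1+\chi)$ satisfies
$$
-2bq\le q'\le-2q,\qquad\theta(x_t)^2=\frac{4q}{1+q},\qquad\frac d{dt}F(x_t)=-\frac{2q}{1+q}.
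$$
By (\ref{ham}), $F(x_t)\to2\log d^+(w,v)$. Integrating from $t$ to $\infty$, we find
$$
b^{-1}\log(1+q(t))\le F(x_t)-2\log d^+(w,v)\le q(t).
$$
The point $x_0$ is at bounded distance from $\pi w$. The left inequality thus gives $q(0)\lesssim1$, and the Lipschitz property of $\log\theta$ gives $q(0)\gtrsim1$. For $t\ge0$ we obtain
\begin{equation}\label{theta}
e^{-bt}\lesssim\theta(x_t)\lesssim e^{-t},\qquad|F(x_t)-2\log d^+(w,v)|\lesssim\theta(x_t)^2.
\end{equation}

Now let $v$ and $t$ be as in the statement, with $t_1$ large, and put $\theta_0=\theta(x_t)$. On $B(x_t,2)$ we have $\theta\asymp\theta_0$. There, the gradient of the restriction of $F$ to the horosphere $g^tH^+(w)$ has norm $\theta\sqrt{1-\theta^2/4}\asymp\theta_0$. Follow its gradient line from $x_t$ for a length $1$, in a direction in which $|F|$ increases. We reach a point $\pi g^tv'$ at which $|F|\gtrsim\theta_0$, and $d^+(v,v')\lesssim e^{-t}$ by Lemma \ref{balls}a.

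If $c$ is small, the inequality $|F|\gtrsim\theta_0$ persists on $B^+(g^tv',c)$. Since $t_1$ is large, (\ref{theta}) applies to all the vectors of $B^+(v',ce^{-t})$, and the error $O(\theta_0^2)$ is negligible. On this ball, $|\log d^+(w,\cdot)|\gtrsim\theta_0\gtrsim e^{-bt}$. It remains to decrease $c$.
\end{proof}

As usual, porosity and doubling together give a bound on the measure.

\begin{prop}\label{annulus}
Fix $R>0$. For $r$ large, and uniformly in $u$, the annulus $E=\{v:|d^+(u,v)-r|\le R\}$ satisfies $\vol(E)\lesssim\vol B^+(u,r)/\log r$.
\end{prop}

\begin{proof}
Let $t$ be an integer in $[t_1,\frac12\log r]$, and $r_t=re^{-t}\ge\sqrt r$. Since $b<2$, we have $ce^{-bt}>2R/r$ for $r$ large. Apply Lemma \ref{porous} to $w=g^{-\log r}u$ and push by the flow. For every $v\in E$ we find $v'\in B^+(v,Cr_t)$ with $d^+(v',E)\ge cr_t$. The ball $B^+(v',cr_t/2)$ is contained in
$$
E_t=\{cr_t/2\le d^+(\cdot,E)\le2Cr_t\}.
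$$
When $v$ runs over a maximal $4Cr_t$-separated subset of $E$, these balls are disjoint. Proposition \ref{doubling} then gives $\vol(E)\lesssim\vol(E_t)$. The sets $E_t$ have bounded overlap and lie in $B^+(u,4Cr)$. Summing over $t$ gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{quarter}}

{\bf Assertion a.} It follows from (\ref{quant}), (\ref{Wq}) and Proposition \ref{doubling}.

\medskip\noindent
{\bf Assertion b.} Theorem \ref{equi} applies by (\ref{Wq}). Suppose that $s(u_j,r_j)\to+\infty$. If $n=2$, the convergence of $M_{r_j,u_j}$ is part of that theorem. If $n\ge3$, we have $M_{r_j,u_j}\lesssim P_{r_j,u_j}\to\mbr$. So the sequence is tight, and its limits give no mass to the union of the compact leaves. They are invariant by Proposition \ref{annulus} and Lemma \ref{folner}, hence equal to $\mbr$.

Conversely, suppose that $M_{r_j,u_j}\to\mbr$. The support of $\mbr$ is unbounded, so $r_j\to\infty$. Assume that $s(u_j,r_j)\le S$ along a subsequence. For $v\in B^+(u_j,r_j)$ and $0\le t\le\log r_j$, we then have
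$$
\hgt(g^{-t}v)\ge\hgt(g^{-\log r_j}u_j)-\alpha-(\log r_j-t)\ge t-S-\alpha.
$$
In the limit, $\mbr$-almost every $v$ satisfies $\hgt(g^{-t}v)\ge t-S-\alpha$ for all $t\ge0$. This is impossible, since $v^-$ is almost surely radial.

\medskip\noindent
{\bf Assertion c.} Start with a noncompact $n$-manifold of finite volume and constant curvature $-9/4$. One of its cusps is $[0,\infty)\times N$, with the metric $dy^2+e^{-3y}g_N$, where $(N,g_N)$ is compact and flat. Replace this metric by
$$
dy^2+\exp\Big(-2\int_0^ya\Big)\,g_N,
$$
where $a:[0,\infty)\to[1,2]$ is smooth and equal to $3/2$ near $0$. The sectional curvatures in the cusp lie between $-a^2$ and $-(a^2-a')$. They belong to $[-4,-1]$ as soon as
\begin{equation}\label{slope}
|a'|\le\min(a-1,2-a).
\end{equation}
The volume is finite, and $A(y)=A(0)\exp(-(n-1)\int_0^ya)$ for $y\ge0$.

For $\ell\ge10$, let $\vartheta_\ell=e^{-\psi_\ell}$ on $[0,\ell]$, where $\psi_\ell$ is the convolution of $y\mapsto(\min(y,\ell-y)-2)^+$ with a fixed mollifier supported in $[-1,1]$. Then $0<\vartheta_\ell\le1$, $|\vartheta_\ell'|\le\vartheta_\ell$, and $\vartheta_\ell=1$ near the endpoints. Its derivatives are bounded independently of $\ell$, and $\int\vartheta_\ell\le C_0$ for a constant $C_0$.

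Define $a$ by successive blocks, starting from $y_1=0$. On $[y_j,y_j+\ell_j]$ it is a translate of $1+\vartheta_{\ell_j}/2$. On $[y_j+\ell_j,y_j+2\ell_j]$ it is a translate of $2-\vartheta_{\ell_j}/2$. Then put $y_{j+1}=y_j+2\ell_j$. The function $a$ is smooth, has bounded derivatives, and satisfies (\ref{slope}).

Take $h=2(y_j+\ell_j)$. For $0\le y\le\ell_j$,
$$
\int_0^ya\le y+y_j+C_0\qquad\text{and}\qquad\int_{h/2}^{(h+y)/2}a\ge y-C_0.
$$
Therefore
$$
\int_0^hW_h\ge A(0)\,\ell_j\,e^{-(n-1)(y_j+2C_0)}.
$$
Since $\ell_j$ is chosen after $y_j$, we can make the right-hand side tend to infinity. The last assertion of Theorem \ref{equi} concludes the proof.\hfill$\square$

\end{document}
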